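\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Recognizing Antimagic Graphs is Hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A graph with $m$ edges is antimagic if its edges can be numbered from $1$ to $m$ so that no two vertices have the same sum of incident numbers. Every connected graph other than $K_2$ is conjectured to be antimagic, while the problem of determining which disconnected graphs are antimagic has remained open. We prove that recognizing antimagic graphs is \textbf{NP}-complete, even for forests whose components have diameter at most four. It is also \textbf{NP}-complete to decide whether an antimagic forest stays antimagic when a given number of three-vertex paths is added, and the known general upper bound on that number is not always attained.
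\end{abstract}
\maketitle

\section{Introduction}

Imagine that the links of a network are to receive the serial numbers $1,2,\ldots,m$, and that each site will be identified by the total of the numbers on its links. Can the numbers be handed out so that all of the identifiers are different, and how difficult is it to find out? This is the problem of \emph{antimagic labeling}, introduced by Hartsfield and Ringel \cite{hr}.

All graphs here are finite and simple. A \emph{labeling} of a graph $G$ with $m$ edges is a bijection $f:E(G)\to\{1,\ldots,m\}$. The \emph{sum} of a vertex $v$, written $\phi_f(v)$, is the total of the labels on the edges incident with $v$. The labeling is \emph{antimagic} if the sums of the vertices are distinct, and $G$ is \emph{antimagic} if it has such a labeling. For example, the three-vertex path $P_3$ is antimagic, but the disjoint union of two copies of $P_3$ is not. We study the following decision problem.

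\medskip
\noindent{\bf Problem: Antimagic Labeling}

\noindent{\bf Instance:} A graph $G$.

\noindent{\bf Question:} Is $G$ antimagic?
\medskip

Hartsfield and Ringel conjectured that the answer is yes for every connected graph other than $K_2$. This is known for dense graphs \cite{alon} and regular graphs \cite{clpz,clz}, and a proof for all connected graphs of sufficiently large order has recently been given in \cite{large}.

Disconnected graphs are less well understood. Eccles \cite{eccles} showed that every graph of sufficiently large constant average degree is antimagic, provided that it has no isolated edge and at most one isolated vertex. He conjectured that, apart from these trivial exceptions, the counting inequality (\ref{count}) below characterizes the antimagic graphs. Any graph ceases to be antimagic once enough disjoint copies of $P_3$ are added to it \cite{shifted}. The bounds on the number of copies found by Shang, Lin and Liaw \cite{sll} for star forests show that at least one more inequality is needed. Chavez, Le, Lin, Liu and Shurman \cite{chavez} extended these bounds to all graphs. They asked how many copies of $P_3$ can be added to a given graph, and whether their bound is tight. To our knowledge, no hardness result for Antimagic Labeling was previously known.

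We show that Antimagic Labeling is \textbf{NP}-complete, already for forests with components of diameter at most four. Hence, unless $\textbf{P}=\textbf{NP}$, no efficiently checkable conditions characterize the antimagic graphs. Our instances are tight, in that each available value must occur exactly once, and they are padded with components that absorb the unwanted values. Padding of this kind also occurs in the hardness proof for graph burning \cite{bjr}. The main task here is to force particular labels onto particular edges. We do this by assigning weights to the vertices so that two opposite rearrangement inequalities must both hold with equality.

In Section 2, we give two algorithms that build labeled stars with prescribed sums. In Section 3, we prove the \textbf{NP}-completeness theorem. In Section 4, we apply the construction to unions with copies of $P_3$, and answer the tightness question of \cite{chavez} in the negative.

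\subsection{Preliminaries}

All intervals are intervals of integers: $(a,b]=\{a+1,\ldots,b\}$ and $[b]=(0,b]$. We write $\Sigma A$ for the sum of the elements of a set $A$, and $T(x)=\Sigma[x]=x(x+1)/2$. An edge is \emph{pendant} if one of its ends is a leaf, and \emph{internal} otherwise.

Let $G$ have $n$ vertices, none of them isolated, and $m$ edges. In any labeling the sums of the vertices add up to $2T(m)$. Thus, if $G$ is antimagic, then
\begin{equation}\label{count}
T(n)\leq 2T(m).
\end{equation}
We call $G$ \emph{tight} if $T(n)=2T(m)$. The next observation is the equality case of the counting arguments in \cite{chavez,eccles}.

\begin{lemma}\label{tight}
If $f$ is an antimagic labeling of a tight graph of order $n$, then the set of vertex sums is $[n]$. The label of each internal edge is the sum of a vertex that is not a leaf.
\end{lemma}

\begin{proof}
The sums are $n$ distinct positive integers with total $T(n)$, so they form the set $[n]$. Since $m<n$, each label is the sum of some vertex. The sum of a leaf is the label of a pendant edge, and so it is not the label of an internal edge.
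\end{proof}

\begin{lemma}\label{pell}
For every integer $B\geq 2$, we can find in polynomial time positive integers $m$ and $n$ with $T(n)=2T(m)$ and $B\leq m\leq 7B$.
\end{lemma}

\begin{proof}
The condition is the Pell equation $(2n+1)^2-2(2m+1)^2=-1$. It holds for $(m,n)=(2,3)$, and it is preserved by the map $(m,n)\mapsto(3m+2n+2,\,4m+3n+3)$. Each application multiplies $m$ by a factor between $3$ and $7$.
\end{proof}

We use the rearrangement inequality in the following form, which follows by exchanging any two values that are out of order.

\begin{lemma}\label{rearr}
Suppose that $p$ objects have positive weights, and that they are assigned distinct positive integers as values. The weighted sum of the values is minimum if and only if the values form the set $[p]$ and heavier objects have smaller values. If the values are restricted to $[n]$, then the weighted sum is maximum if and only if the values form the set $(n-p,n]$ and heavier objects have larger values.
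\end{lemma}

In either extreme case, the set of values given to the objects of any one weight is uniquely determined. The next lemma is a special case of a partition lemma in \cite{chavez}.

\begin{lemma}\label{blocks}
Let $k$ be even and $t$ be odd, with $k,t>0$ and $kt\leq M$. Then $(M-kt,M]$ can be partitioned into $t$ sets of size $k$ whose sums are consecutive integers, the least of which is
\[
kM+\frac{k+1}{2}-\frac{(k^2+1)t}{2}.
\]
\end{lemma}

\begin{proof}
Cut the interval into $k$ blocks of length $t=2u+1$, and number the positions in each block from $0$ to $t-1$. The $i$-th set takes position $i$ from the first block and position $(i+u)\bmod t$ from the second. The totals of these two positions run through $u,u+1,\ldots,3u$. From each further pair of blocks, the $i$-th set takes positions $i$ and $t-1-i$. The sums are therefore consecutive, and their mean is $k(2M-kt+1)/2$.
\end{proof}

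Finally, we need the theorem of Gauss that every non-negative integer is a sum of three triangular numbers, where zero is allowed (see \cite{nathanson}). The triangular numbers are exactly the numbers $u(2u+1)$ with $u\in\mathbb Z$, and $u(2u+1)\geq u^2$. We can thus state the theorem as follows.

\begin{theorem}[Gauss]\label{gauss}
Every integer $\delta\geq 0$ can be written as $\sum_{k=1}^3u_k(2u_k+1)$, where the $u_k$ are integers with $|u_k|\leq\sqrt{\delta}$.
\end{theorem}

\section{Labeling Stars with Prescribed Sums}

A partition of a set of labels can be viewed as a labeled star forest, in which each part labels one star. In our reduction the sums of the centers will be prescribed, but we will be free to choose their degrees. We first treat labels that are much smaller than the required sums.

\begin{lemma}\label{small}
Suppose that $A\subseteq[M]$ contains an interval $J$ with $\ell$ elements, and let $s=\lceil\log_2\ell\rceil+\lceil 4M/\ell\rceil$. Let $d_1,\ldots,d_g\geq 2sM$ be integers with total $\Sigma A$, and assume that $8gs\leq\ell$. Then, in time polynomial in $M$, we can partition $A$ into sets $A_1,\ldots,A_g$ with $\Sigma A_i=d_i$ and $|A_i|\geq 3$ for all $i$.
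\end{lemma}

\begin{proof}
Choose $b$ with $\ell/4<2^b\leq\ell/2$. For each $i<g$, we reserve $s$ pairs of elements of $J$: one pair with each of the differences $1,2,\ldots,2^{b-1}$, and $s-b$ pairs with difference $2^b$. All of these pairs can be chosen disjoint, one after another. Indeed, $J$ contains at least $\ell/2$ pairs with any required difference, and fewer than $4gs\leq\ell/2$ of them meet a pair chosen earlier. Since $(s-b)2^b\geq M$, every integer from $0$ to $M$ is a sum of some of the $s$ differences.

We build $A_1,\ldots,A_{g-1}$ in order. Start $A_i$ with the smaller element of each of its reserved pairs; these have total at most $sM<d_i$. While the deficit $d_i-\Sigma A_i$ is at least $M$, add an element that is neither used nor reserved. Such an element exists, because the unused elements have total
\[
(d_i-\Sigma A_i)+d_{i+1}+\cdots+d_g,
\]
whereas the reserved ones among them have total at most $2sM(g-i)\leq d_{i+1}+\cdots+d_g$.

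The deficit now lies between $0$ and $M$. We remove it by replacing the smaller element by the larger one in suitable pairs, and then release the unused elements that were reserved for $i$. At the end, let $A_g$ consist of all remaining elements. Its sum is $d_g$. Each set $A_i$ has at least $d_i/M\geq 3$ elements.
\end{proof}

The next lemma disposes of the large labels while skipping few of the available sums.

\begin{lemma}\label{big}
Let $m$ be sufficiently large, and let $m^{4/5}\leq Y\leq m/100$. In time polynomial in $m$, we can find an integer $X$ with $Y<X\leq 4Y$ and a partition of $(X,m]$ with the following properties.

$(i)$ The sums of the parts are distinct and greater than $m$.

$(ii)$ The largest sum $a$ satisfies $T(a)\leq 2T(m)-T(X)+m^{3/2}$.

$(iii)$ At most $(2m+1)/5$ parts have two elements, and all other parts are larger.
\end{lemma}

\begin{proof}
We maintain integers $M$ and $a$, together with a partition of $(M,m]$ whose parts have distinct sums in $(m,a]$. Initially, $M=a=m$. As long as $M>4Y$, we perform the following round.

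Let $\rho=a/M$, and let $k$ be the least even integer with $k\geq 6\rho/5$. Write $\lambda(t)$ for the expression in Lemma \ref{blocks}, and take the largest odd $t$ with $\lambda(t)>a$. Partition $(M-kt,M]$ by that lemma, and replace $M$ and $a$ by
\[
M'=M-kt\qquad\text{and}\qquad a'=\lambda(t)+t-1.
\]
Since $\lambda(t+2)=\lambda(t)-(k^2+1)\leq a$, the round skips at most $k^2$ possible sums.

We show by induction that the rounds are well defined and that $a\leq 2m$. Assume this bound at the start of a round. Then $k=O(m^{1/5})=o(M)$ and $t=2(kM-a)/(k^2+1)+O(1)$. Therefore,
\[
\frac{M'}{M}=\frac{2k\rho-k^2+1}{k^2+1}+o(1).
\]
In the first round $k=2$, so $M'=m/5+O(1)>4Y$ and $a'=7m/5+O(1)$. In each later round $\rho\geq 6.9$. Hence $k\geq 10$ and $6\rho/5\leq k\leq 3\rho/2$, which gives $k^2/3\leq 2k\rho-k^2\leq 2k^2/3$ and
\[
M/4<M'<3M/4.
\]
In both cases $0<kt<M$, so Lemma \ref{blocks} applies.

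There have been $O(\log m)$ rounds so far, and so the total number of skipped sums is $\theta=O(m^{2/5}\log m)$. The sums that have been used add up to $T(m)-T(M')$. Consequently,
\begin{equation}\label{skip}
T(a')-T(m)\leq T(m)-T(M')+\theta a'.
\end{equation}
This implies that $a'\leq 2m$, which completes the induction.

Let $X$ be the final value of $M$. Then $Y<X\leq 4Y$ and $(i)$ holds, while $(ii)$ follows from (\ref{skip}). Parts of size two arise only in the first round, where $\lambda(t)\geq m+1$ gives $5t\leq 2m+1$.
\end{proof}

\section{Labeling Forests with Components of Diameter at Most Four}

We now turn to the complexity of Antimagic Labeling. Our reduction starts from the following problem.

\medskip
\noindent{\bf Problem: Permutation Differences}

\noindent{\bf Instance:} Integers $b_1,\ldots,b_q$ with $\sum_{j=1}^q b_j=0$ and $|b_j|<q$ for all $j$.

\noindent{\bf Question:} Are there permutations $\sigma$ and $\pi$ of $[q]$ with $\sigma(j)-\pi(j)=b_j$ for all $j$?
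\medskip

Yu, Hoogeveen and Lenstra \cite{yhl} proved that it is \textbf{NP}-complete to decide, given integers $a_1,\ldots,a_q$ with total $q(q+1)$, whether there are permutations $\sigma$ and $\mu$ of $[q]$ with $\sigma(j)+\mu(j)=a_j$ for all $j$. This problem is known as Restricted Numerical $3$-Dimensional Matching. We may assume in it that $2\leq a_j\leq 2q$. Substituting $b_j=a_j-(q+1)$ and $\pi(j)=q+1-\mu(j)$ shows that Permutation Differences is \textbf{NP}-complete.

\begin{theorem}\label{main}
Antimagic Labeling is \textbf{NP}-complete for tight forests in which every component has diameter at most four.
\end{theorem}

\begin{proof}
A labeling can be checked in polynomial time, so the problem is in \textbf{NP}.

Let $b_1,\ldots,b_q$ be an instance of Permutation Differences. We construct a tight forest $F$ with vertices $c_1,\ldots,c_q$, each incident with exactly one pendant edge. In an antimagic labeling, the labels of these pendant edges will encode $\pi$, and the sums of the $c_j$ will encode $\sigma$. The rest of the forest serves to fix the total of the other labels at each $c_j$. We build $F$ together with a reference labeling $f_0$, which does not depend on a solution of the instance.

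Instances of bounded size can be solved directly, so we assume that $q$ is sufficiently large. Asymptotic notation refers to $q\to\infty$, and all implied constants are absolute. Set
\[
K=2q+13,\qquad L=4K^{15},\qquad Z=K^{26},\qquad y_i=(3K+i)L\quad(0\leq i\leq K).
\]
By Lemma \ref{pell}, choose $m$ and $n$ with $T(n)=2T(m)$ and $K^{19}\leq m\leq 7K^{19}$. Then $n=(\sqrt2+o(1))m$. For $0\leq N\leq n$, let
\[
U(N)=T(n)-T(n-N)
\]
be the sum of the $N$ largest elements of $[n]$. The function $U$ increases in steps of size at most $n$, and $U(N)\geq Nn/2$.

Let $x_K=y_K=4KL$. Let $N_K$ be least such that $D=U(N_K)-T(x_K)$ is at least $(K-1)Z$. Thus, $N_K=O(K^{13})$ and $D=(K-1)Z+O(n)$. Define
\[
p=x_K+q,\qquad h=n-N_K-q,\qquad R_j=h-x_K+b_j\quad(1\leq j\leq q).
\]
Note that $p=O(K^{16})$, $h-m\geq m/3$ and $R_j=\Theta(K^{19})$. The number $R_j$ will be the total of the labels on the internal edges at $c_j$.

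A \emph{domino} is a pair of consecutive integers, and its \emph{value} is their sum. Disjoint dominoes have different values. We will twice use the following representation. Suppose that $a=\Theta(K^{16})$ and $z$ are positive integers, with $z=\Omega(K^{19})$ and $z=O(K^{26})$. Then we can find integers $r,\alpha,\gamma$ such that
\begin{equation}\label{rep}
z=\Sigma(a+\alpha,\,a+\alpha+2r]+2\gamma,\qquad 0\leq\gamma<r=O(K^{10}),\qquad 0\leq\alpha=O(K^{13}).
\end{equation}
To see this, take the largest $r\equiv z\pmod 2$ for which $\Sigma(a,a+2r]=r(2a+2r+1)$ is at most $z$. Then $r=\Theta(z/K^{16})$, so $r=\Omega(K^3)$. The remainder is an even number $2d$ with $0\leq d=O(K^{16})$. Writing $d=\alpha r+\gamma$ with $0\leq\gamma<r$ gives (\ref{rep}).

\medskip
{\bf Step 1. Encoding the instance.}
For $1\leq j\leq q$, apply (\ref{rep}) with $a=y_{2j-1}$ and $z=R_j-(2y_{2j}+3)$. Put
\[
x_{2j-1}=y_{2j-1}+\alpha,\qquad x_{2j}=y_{2j}+\gamma.
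\]
Split $(x_{2j-1},x_{2j-1}+2r]$ into $r$ dominoes, and take also the domino $\{x_{2j}+1,x_{2j}+2\}$. We call these the \emph{$j$-dominoes}. By (\ref{rep}), their values add up to $R_j$.

\medskip
{\bf Step 2. Balancing the totals.}
We choose $x_{2q+1},\ldots,x_{K-1}$ and $N_1,\ldots,N_{K-1}$ so that the numbers
\begin{equation}\label{zdef}
z_i=T(x_i)-U(N_i)\qquad(1\leq i\leq K-1)
\end{equation}
satisfy $z_i=(1+o(1))Z$ and
\begin{equation}\label{balance}
z_1+\cdots+z_{K-1}=D=U(N_K)-T(x_K).
\end{equation}

Divide the twelve indices $2q+1,\ldots,K-1$ into three groups of four consecutive indices. Provisionally, set $x_i=y_i+1$ for the last index of each group, and $x_i=y_i$ for the other nine. For $2\leq i\leq K-1$, let $N_i$ be greatest with $z_i\geq Z$, so that $z_i<Z+n$. Then let $N_1$ be least with $z_1+\cdots+z_{K-1}\leq D$. The error $\delta=D-\sum z_i$ satisfies $0\leq\delta<n$, and $z_1=Z+O(Kn)$.

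We now keep all of the $N_i$ fixed. If $i,\ldots,i+3$ is one of the groups, then $x_i-x_{i+1}-x_{i+2}+x_{i+3}=1$. Since
\[
T(x+u)=T(x)+u\left(x+\tfrac12\right)+\tfrac12u^2,
\]
adding $u,-u,-u,u$ to these four numbers increases $\sum z_i$ by exactly $u(2u+1)$. By Theorem \ref{gauss}, we can do this in the three groups, with $|u|\leq\sqrt n$, so that the total increase is $\delta$. This gives (\ref{balance}). Each $z_i$ changes by $O(KL\sqrt n)=o(Z)$, as required.

Put $x_0=N_0=z_0=0$, and define
\[
Q_i=(x_{i-1},x_i]\qquad(1\leq i\leq K).
\]
For $1\leq i\leq K$ we have $x_i=y_i+o(L)$. Hence the intervals $Q_i$ partition $[x_K]$, and $\Sigma Q_i=\Omega(K^{31})$. Also, $U(N_i)-U(N_{i-1})=\Sigma Q_i+O(KZ)$. It follows that
\begin{equation}\label{size}
N_i-N_{i-1}=\Omega(K^{12})\qquad(1\leq i\leq K).
\end{equation}

For $1\leq i\leq K-1$, apply (\ref{rep}) with $a=y_{i-1}+L/2$ and $z=z_i$. Split $(a+\alpha,a+\alpha+2r]$ into dominoes, and move the last $\gamma$ of them up by one. We obtain $O(K^{10})$ disjoint dominoes in $Q_i$ whose values add up to $z_i$. We call them \emph{link dominoes}.

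Let us record where all of the dominoes lie. The $j$-dominoes form initial segments of $Q_{2j}$ and $Q_{2j+1}$ of length $o(L)$. The link dominoes of $Q_i$ lie above $y_{i-1}+L/2$. Therefore, all of the dominoes are disjoint, and none meets the interval
\[
J_i=(y_{i-1}+L/4,\;y_{i-1}+L/2]\subseteq Q_i\qquad(1\leq i\leq K).
\]
There are $O(K^{11})$ dominoes, and they lie in $(3KL,4KL]$. Thus, the set $I$ of their values is contained in $(6KL,8KL]$.

\medskip
{\bf Step 3. The internal edges.}
Take disjoint sets of vertices $V_1,\ldots,V_K$ with $|V_i|=N_i-N_{i-1}$, and further vertices $c_1,\ldots,c_q$. We call all of these $n-h$ vertices \emph{special}. Assign the elements of $(n-N_i,n-N_{i-1}]$ bijectively to the vertices of $V_i$ as their \emph{targets}. Attach one leaf to each $c_j$, by an edge with label $x_K+j$.

For each domino, add a component $P_3$ whose edges are labeled by the two elements of the domino. Add also one edge between special vertices, labeled by the value of the domino, as follows.
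\begin{itemize}
\item For a $j$-domino in $Q_i$, the edge joins $c_j$ to a vertex of $V_i$.
\item For a link domino in $Q_i$, the edge joins a vertex of $V_{i+1}$ to a different vertex of $V_K$.
\end{itemize}
By (\ref{size}), we can choose the ends so that each vertex of $V_1\cup\cdots\cup V_K$ meets at most one of these edges. They will be exactly the internal edges of $F$.

\medskip
{\bf Step 4. The pendant edges at $V_1,\ldots,V_K$.}
The \emph{demand} of a vertex of $V_i$ is its target minus the label of its internal edge, if it has one. Every demand is greater than $h-8KL>m$. Let $A_i$ consist of the elements of $Q_i$ that lie in no domino. We claim that the demands in $V_i$ add up to $\Sigma A_i$.

Let $C_i$ be the total value of the dominoes in $Q_i$ that are not link dominoes. For $i<K$, the internal edges contribute $z_{i-1}+C_i$ to the sums in $V_i$. By (\ref{zdef}), the total demand is
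\[
U(N_i)-U(N_{i-1})-z_{i-1}-C_i=\Sigma Q_i-z_i-C_i=\Sigma A_i.
\]
For $i=K$, each link domino supplies one further end in $V_K$, and $Q_K$ contains no link domino. By (\ref{zdef}) and (\ref{balance}), the total demand is
\[
U(N_K)-U(N_{K-1})-z_{K-1}-C_K-\sum_{i<K}z_i=\Sigma Q_K-C_K=\Sigma A_K.
\]
This proves the claim.

Apply Lemma \ref{small} to $A_i$ and these demands, with $M=32KL$, $J=J_i$ and $\ell=K^{15}$. Here $s=O(K)$, so $2sM=O(K^{17})<m$. The number of demands is $g\leq T(M)/m=O(K^{13})$, so $8gs=O(K^{14})<\ell$. Thus, the hypotheses hold. For each vertex of $V_i$, attach pendant edges labeled by its part of the resulting partition. Its sum is now equal to its target.

The labels used so far are exactly those in $[p]\cup I$. The sum of $c_j$ is $R_j+x_K+j=h+j+b_j$. Since $\sum b_j=0$, we have
\begin{equation}\label{core}
\sum_{j=1}^q\phi_{f_0}(c_j)=\Sigma(h,h+q].
\end{equation}
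Hence the sums of all special vertices add up to $T(n)-T(h)$. On the other hand, their pendant edges have total label $T(p)-\Sigma I$, and the internal edges contribute $2\Sigma I$. We conclude that
\begin{equation}\label{special}
T(n)-T(h)=T(p)+\Sigma I.
\end{equation}

\medskip
{\bf Step 5. The remaining stars.}
We use the labels in $(p,m]\setminus I$ on new star components, so that the sums of their centers are exactly the elements of $(m,h]$. The totals agree, since (\ref{special}) and $T(n)=2T(m)$ give
\[
\Sigma(m,h]=T(m)-T(p)-\Sigma I.
\]

First apply Lemma \ref{big} with $Y=8KL$. It partitions $(X,m]$, where $8KL<X\leq 32KL$; note that this interval is disjoint from $[p]\cup I$. We have $T(n)-T(h)=U(N_K+q)=T(4KL)+O(K^{27})$. Therefore, the largest sum $a$ of a part satisfies
\[
T(a)\leq T(n)-T(8KL)+m^{3/2}<T(h).
\]
The sums of the parts are thus distinct elements of $(m,h]$.

The unused elements of $(m,h]$ have the same total as $(p,X]\setminus I$. The latter set contains the interval $(5KL,5KL+L/4]$. Lemma \ref{small} applies with the same values of $M$ and $\ell$, and the same estimates, as in Step 4. It completes the partition. We add one star for each part.

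\medskip
This completes the construction of $F$ and $f_0$. Each step takes time polynomial in $m$, and hence in $q$. Every label in $[m]$ has been used once. There are $m-|I|$ leaves, $|I|$ centers of paths from Step 3, $h-m$ centers of stars from Step 5, and $n-h$ special vertices. Thus, $F$ has $n$ vertices and $m$ edges, and it is tight. Each component is a star, or consists of two stars with adjacent centers, or consists of a vertex $c_j$ joined to one leaf and to the centers of some stars. In particular, $F$ is a forest whose components have diameter at most four. We show that $F$ is antimagic if and only if the given instance has a solution.

First, suppose that $\sigma(j)-\pi(j)=b_j$ for all $j$. Modify $f_0$ by giving the label $x_K+\pi(j)$ to the pendant edge at $c_j$. The sum of $c_j$ becomes $h+\sigma(j)$. The leaves have the sums in $[m]\setminus I$, and the centers of the paths from Step 3 have the sums in $I$. The centers from Step 5, the vertices $c_j$, and the vertices of $V_1\cup\cdots\cup V_K$ have the sums in $(m,h]$, $(h,h+q]$ and $(h+q,n]$, respectively. Each element of $[n]$ occurs once, so the labeling is antimagic.

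For the converse, we introduce weights. Give each vertex of $V_i$ the weight $w_i=2(K+1-i)$, give each $c_j$ the weight $1$, and give all other vertices the weight $0$. Let the weight of an edge be the sum of the weights of its ends. For every labeling $f$, put
\[
W(f)=\sum_{v\in V(F)}w(v)\phi_f(v)=\sum_{e\in E(F)}w(e)f(e),
\]
and let $W_0=W(f_0)$. We show that $W_0$ is extremal in two opposite ways.

The targets in $V_1$ are the largest elements of $[n]$, those in $V_2$ come next, and so on. Together with (\ref{core}) and Lemma \ref{rearr}, this gives the following.

\smallskip
\noindent(A) \emph{$W_0$ is the maximum weighted sum over all assignments of distinct elements of $[n]$ to the special vertices.}
\smallskip

Next, give one \emph{slot} to each pendant edge at a special vertex, and two slots to each internal edge. These are exactly the edges of positive weight. A slot has the weight of its edge. In the \emph{standard filling}, the slot of a pendant edge contains its label under $f_0$, and the slots of an internal edge contain the two elements of its domino. This filling uses each element of $[p]$ once, and its weighted sum is $W_0$.

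Consider the weights of the slots that contain the elements of $Q_i$. The elements of $j$-dominoes come first, and have weight $w_i+1$. The elements of link dominoes have weight $w_{i+1}+w_K=w_i$. The other elements of $Q_i$ also have weight $w_i$. After $Q_K$ come the elements of $(x_K,p]$, which have weight $1$. Since $w_i+1<w_{i-1}$, the weights are non-increasing along $[p]$, and they are at most $2K$. By Lemma \ref{rearr}, we obtain the following.

\smallskip
\noindent(B) \emph{$W_0$ is the minimum weighted sum over all fillings of the $p$ slots with distinct positive integers.}
\smallskip

Now let $f$ be an antimagic labeling of $F$. By Lemma \ref{tight}, its vertex sums form the set $[n]$. Call a special vertex \emph{low} if its sum is at most $m$, and let $\nu$ be the number of low vertices. As there are $n-h$ special vertices, at least $\nu$ elements of $(h,n]$ are not sums of special vertices. Assigning these elements to the low vertices raises the weighted sum by at least $\nu(h-m)$. Hence (A) implies that
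\begin{equation}\label{upper}
W(f)\leq W_0-\nu m/3.
\end{equation}

We use $f$ to fill the slots. Put $f(e)$ in the slot of a pendant edge $e$. For an internal edge $e$, let $u_e$ be the vertex whose sum is $f(e)$. The vertices $u_e$ are distinct, and by Lemma \ref{tight} none is a leaf. If $u_e$ is not special, then it is the center of a star component whose edges all have weight $0$. In this case, put the labels of two edges at $u_e$ in the slots of $e$. Their total is at most $f(e)$. All numbers placed so far are labels of different edges, and so they are distinct.

If $u_e$ is special, then it is low, so at most $2\nu$ slots remain empty. Fill them with distinct unused elements of $[p]$, which is possible because there are only $p$ slots. Let $S$ be the weighted sum of this filling. By (B) and (\ref{upper}),
\[
W_0\leq S\leq W(f)+4Kp\nu\leq W_0-\nu\left(\frac m3-4Kp\right).
\]
Since $Kp=O(K^{17})$ and $m\geq K^{19}$, we conclude that $\nu=0$ and $S=W(f)=W_0$.

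The equality $S=W(f)$ shows that the label of each internal edge is the total of its two slots. By Lemma \ref{rearr}, the equality $S=W_0$ shows that the slots of each weight contain the same set of numbers as in the standard filling. The slots of the odd weights $w_{2j}+1$ and $w_{2j+1}+1$ are precisely those of the internal edges at $c_j$. Thus, the labels of these edges add up to $R_j$. The slots of weight $1$ are those of the pendant edges at $c_1,\ldots,c_q$. Thus, the pendant edge at $c_j$ has label $x_K+\pi(j)$ for some permutation $\pi$ of $[q]$.

Finally, since $W(f)=W_0$, statement (A) and Lemma \ref{rearr} show that $\phi_f(c_j)=h+\sigma(j)$ for some permutation $\sigma$ of $[q]$. Therefore,
\[
h+\sigma(j)=R_j+x_K+\pi(j)=h+b_j+\pi(j)
\]
for all $j$, and the instance of Permutation Differences has a solution.
\end{proof}

A tree of diameter at most four has treedepth at most three, so Theorem \ref{main} has the following consequence.

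\begin{corollary}
Antimagic Labeling is \textbf{NP}-complete for general graphs, for planar bipartite graphs, and for graphs of treedepth at most three.
\end{corollary}

In particular, unless $\textbf{NP}=\textbf{coNP}$, the forests that are not antimagic cannot be characterized by obstructions that have polynomial size and can be verified in polynomial time. Our forests have unbounded degree and contain internal edges. The complexity of the problem for graphs of bounded degree, and for star forests, is not settled by Theorem \ref{main}.

\section{Labeling Unions with Three-Vertex Paths}

We write $G\cup tP_3$ for the disjoint union of $G$ and $t$ copies of $P_3$. Sierra, Liu and Toy \cite{slt} proved that a forest is antimagic if each component has at least two edges and at most one vertex has degree two. Adding copies of $P_3$ to such forests already makes the problem hard.

\begin{theorem}\label{union}
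Given an antimagic forest $G$ with no vertex of degree two, and an integer $t$ in unary, it is \textbf{NP}-complete to decide whether $G\cup tP_3$ is antimagic.
\end{theorem}

\begin{proof}
Let $F$ be the forest in the proof of Theorem \ref{main}. Each vertex of $V_1\cup\cdots\cup V_K$ has at least three pendant edges by Lemma \ref{small}. Each $c_j$ has one pendant edge and at least two internal edges. All vertices that are not special are leaves or centers of star components. Hence, after deleting the components isomorphic to $P_3$, we are left with a forest $G$ that has no vertex of degree two and no component with fewer than three edges. This forest is antimagic by \cite{slt}, and $F=G\cup tP_3$ for some $t$.
\end{proof}

For an antimagic graph $G$, let $\tau(G)$ be the largest integer such that $G\cup tP_3$ is antimagic for all $0\leq t\leq\tau(G)$. Suppose that every component of $G$ has at least three edges, and that $G$ has $n_G$ vertices and $m_G$ edges, of which $k$ are internal. It is proved in \cite{chavez} that $\tau(G)\leq\beta(G)$, where
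\[
\beta(G)=\left\lfloor\min\left\{(3+2\sqrt2)(m_G-n_G)+(1+\sqrt2)\left(m_G+\tfrac12\right),\;2m_G+5k+1\right\}\right\rfloor.
\]
The authors of \cite{chavez} asked whether this bound is tight. The following answer needs no complexity assumption.

\begin{corollary}
There are infinitely many antimagic forests $G$ with $\tau(G)<\beta(G)$.
\end{corollary}

\begin{proof}
For large $q$, take the instance $(q-1,q-1,1-q,1-q,0,\ldots,0)$ of Permutation Differences. It has no solution, since both $\sigma(1)$ and $\sigma(2)$ would have to equal $q$. Write the corresponding forest as $F=G\cup tP_3$, as in Theorem \ref{union}. Then $G$ is antimagic and $F$ is not, so $\tau(G)<t$. It remains to show that $t\leq\beta(G)$.

We have $m=m_G+2t$ and $n=n_G+3t$. Since $F$ is tight, $(2n+1)^2=2(2m+1)^2-1$, and so $n+\frac12<\sqrt2\,(m+\frac12)$. Solving for $t$ shows that $t$ is less than the first term in the minimum. Step 3 creates one copy of $P_3$ for each of the $k$ internal edges. By Lemmas \ref{small} and \ref{big}, Step 5 creates at most $(2m+1)/5$ copies. Hence $5(t-k)\leq 2m+1$, which is equivalent to $t\leq 2m_G+5k+1$.
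\end{proof}

\end{document}
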